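\documentclass{amsart}
\usepackage{amssymb}

\newcommand\N{\mathbb{N}}
\newcommand\M{\mathbb{M}}
\newcommand\HH{\mathbb{H}}
\newcommand\I{\mathbb{I}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\Nstar{\N^*}
\newcommand\Mstar{\M^*}
\newcommand\Hstar{\HH^*}
\newcommand\fA{\mathfrak{A}}
\newcommand\cee{\mathfrak{c}}
\newcommand\calR{\mathcal{R}}
\newcommand\calH{\mathcal{H}}
\newcommand\pow{\mathcal{P}}
\newcommand\fin{\mathit{fin}}
\newcommand\rev{^{\mathrm{rev}}}
\newcommand\CH{\mathsf{CH}}
\newcommand\MA{\mathsf{MA}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\OCAT{\mathsf{OCA}_T}
\newcommand\qu[1]{\langle #1\rangle}
\newcommand\qcl{\qu{\mathrm{cl}}}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\ran{ran}
\DeclareMathOperator\acl{acl}
\DeclareMathOperator\tp{tp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
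\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{$\Mstar$, $\Nstar$, and $\Hstar$ without the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M=\N\times[0,1]$ and $\HH=[0,\infty)$. Brian, Dow and Hart proved from
$\CH$ that every autohomeomorphism of $\Nstar$ lifts to $\Mstar$, and that
$\Hstar$ has an order-reversing autohomeomorphism.

We show that in both theorems a ccc forcing can do the work of $\CH$. Every
model of $\ZFC$ has a ccc extension in which all of its autohomeomorphisms of
$\Nstar$ extend to autohomeomorphisms that lift. It also has a ccc extension,
with the same continuum, in which the shift on $\Nstar$ is conjugate to its
inverse and $\Hstar$ has an order-reversing autohomeomorphism. These last two
statements are therefore consistent with every possible value of $\cee$.
We also prove that $\MA_{\aleph_1}$ refutes both of them.
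\end{abstract}

\maketitle

\section{Introduction}

Write $\I=[0,1]$, $\M=\N\times\I$ and $\HH=[0,\infty)$, and let $X^*$ stand for
the \v{C}ech-Stone remainder of a space $X$. The projection of $\M$ onto its
first factor induces a continuous surjection $\pi^*:\Mstar\to\Nstar$, whose
fibres are the components of $\Mstar$. An autohomeomorphism $h$ of $\Nstar$
\emph{lifts} if $\pi^*\circ H=h\circ\pi^*$ for some autohomeomorphism $H$ of
$\Mstar$. We write $\sigma$ for the shift, the autohomeomorphism of $\Nstar$
induced by $n\mapsto n+1$.

Brian, Dow and Hart \cite{BDH} derived two theorems from the Continuum
Hypothesis ($\CH$): every autohomeomorphism of $\Nstar$ lifts, and $\Hstar$ has
an order-reversing autohomeomorphism. We prove a version of each that has no
set-theoretic hypothesis.

One cannot simply delete $\CH$ from the first theorem, because Dow \cite{Dow}
found a model in which some autohomeomorphism does not lift. We show that every
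such failure can be repaired by ccc forcing. Say that an autohomeomorphism $h'$
of $\Nstar$ in a generic extension \emph{extends} the ground-model
autohomeomorphism $h$ if $h'[A^*]=B^*$ whenever $h[A^*]=B^*$ holds in the ground
model.

\begin{theorem}\label{thm:lift}
Let $\calH$ be any set of autohomeomorphisms of $\Nstar$. There is a ccc poset,
of cardinality at most $(\cee+|\calH|)^{\aleph_0}$, which forces the following:
every $h\in\calH$ extends to an autohomeomorphism $h'$ of $\Nstar$ for which
there is an order-preserving autohomeomorphism $H$ of $\Mstar$ with
$\pi^*\circ H=h'\circ\pi^*$.
\end{theorem}

One may take for $\calH$ the whole autohomeomorphism group. If $|\calH|\le\cee$
then the value of the continuum does not change. The closest results without
$\CH$ are those of Shelah and Stepr\=ans \cite{SS89} and Brian and Dow
\cite{BD}, who extend autohomeomorphisms of $\Nstar$ from models of $\CH$ to
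their Cohen extensions. Those results concern $\Nstar$ alone.

The second theorem of \cite{BDH} rests on Brian's theorem \cite{Brian} that $\CH$
makes $\sigma$ conjugate to $\sigma^{-1}$. It is pointed out in
\cite[Section~2]{BDH} that no other route to an order-reversing
autohomeomorphism was known, and as far as we know the conjugacy itself has only
been obtained under $\CH$. Our second result shows that neither statement
places any restriction on the size of the continuum.

\begin{theorem}\label{thm:reverse}
There is a ccc poset of cardinality at most $\cee$ which forces that $\sigma$ is
conjugate to $\sigma^{-1}$ and that $\Hstar$ has an order-reversing
autohomeomorphism. In particular, these statements are consistent with
$\neg\CH$, and with every possible value of~$\cee$.
\end{theorem}

In the other direction, $\OCAT$ rules out the conjugacy \cite{vD,DFV}, and
$\OCAT+\MA$ rules out order-reversing autohomeomorphisms \cite{Vignati,BDH}.
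Both proofs go through the triviality of all autohomeomorphisms. Martin's Axiom
does not imply that triviality, even when $\CH$ fails \cite{Boban,SS02}.
Nevertheless it is enough by itself.

\begin{theorem}\label{thm:MA}
$\MA_{\aleph_1}$ implies that $\sigma$ is not conjugate to $\sigma^{-1}$, and
that $\Hstar$ has no order-reversing autohomeomorphism.
\end{theorem}

Section~\ref{sec:power} turns Theorems~\ref{thm:lift} and~\ref{thm:reverse} into
isomorphism problems for a reduced power. Section~\ref{sec:proof} solves these
problems by a back-and-forth construction in which every response is chosen
generically. The main point is that the steps of this construction commute, and
this is what yields the countable chain condition. Section~\ref{sec:H} deals
with $\Hstar$ and contains the proofs of Theorems~\ref{thm:MA}
and~\ref{thm:reverse}.

\section{More on the reduced power}\label{sec:power}

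In \cite{BDH} the space $\Mstar$ is described by the reduced power of a countable
lattice. In this section we enrich that reduced power so that it also describes
the shift. The tool is the theory of automata on infinite words. For an earlier
use of that theory in the model theory of $\pow(\N)$ with a shift, see
\cite{GvG}.

\subsection*{Regular sets}

Let $\Sigma$ be a finite alphabet. A set $K\subseteq\Sigma^\N$ is
\emph{$\omega$-regular} if it is definable in the monadic second-order logic of
$(\N,<)$. We use the following theorems of B\"uchi and McNaughton about such a
set $K$; see \cite{PP}.
\begin{itemize}
\item[(A1)] $K$ is accepted by a nondeterministic B\"uchi automaton. If $K$ is
nonempty then it contains an ultimately periodic word.
\item[(A2)] There is a homomorphism $\mu$ from $\Sigma^+$ onto a finite semigroup
such that $u_0u_1\cdots\in K\iff v_0v_1\cdots\in K$ whenever
$\mu(u_i)=\mu(v_i)$ for all $i$.
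\item[(A3)] There is a deterministic finite automaton such that membership in $K$
depends only on the set of states that are visited infinitely often.
\end{itemize}

A \emph{real} is a member of $\N^\N$, and subsets of $\N$ are identified with
their characteristic functions. We read a $k$-tuple $\bar x$ of reals as an
infinite word with letters $\bar x(n)\in\N^k$. A \emph{colouring} is an
arithmetical function $c$ from $\N^k$ onto a finite alphabet $\Sigma$. A set $S$
of $k$-tuples of reals is \emph{regular} if $S=\{\bar x:c\circ\bar x\in K\}$ for
some colouring $c$ and some $\omega$-regular $K$.

A regular set $S$ is \emph{symmetric} if, for some $n$, it is invariant under all
permutations of the places $n,n+1,\ldots$. In that case membership in $S$ depends
only on the first $n$ colours and on the number, finite or infinite, of later
occurrences of each colour.

From now on $\calR$ is either the class of symmetric regular sets, which we need
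for Theorem~\ref{thm:lift}, or the class of all regular sets, which we need for
Theorem~\ref{thm:reverse}. Both classes are countable, consist of Borel sets, and
contain the relation $=^*$ of eventual equality and the sets $\{x:x(n)=m\}$. Both
are closed under Boolean operations, substitution of variables, and projections.
(For a projection, colour $\bar m$ with the set $\{c(\bar m,i):i\in\N\}$.)

A \emph{tail set} is a $T\in\calR$ such that deleting the first letter of a word
never affects membership in $T$. Tail sets are invariant under finite changes,
and they too are closed under the three operations just listed. Given a colouring
$c$ and a regular language $\tau\subseteq\Sigma^+$ of finite words, put
\[
G_\tau=\{\bar x:\text{members of $\tau$ occur as blocks of $c\circ\bar x$
arbitrarily far out}\}.
\]
We call $G_\tau$ a \emph{recurrence set}; in the symmetric case we require that
$\tau$ consist of one-letter words. Every recurrence set is a tail set and a
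$G_\delta$-set.

\begin{lemma}\label{lem:rec}
Every tail set is a Boolean combination of recurrence sets.
\end{lemma}

\begin{proof}
Membership in a symmetric tail set depends only on which colours occur infinitely
often, so consider the other case. Let $T$ be given by $c$ and $K$, and take
$\mu$ as in (A2). Suppose that $\bar x$ and $\bar x'$ belong to the same sets
$G_{\mu^{-1}(s)}$. It suffices to show that $T$ contains both or neither.

By Ramsey's theorem a tail of $c\circ\bar x$ splits into blocks that all have the
same idempotent value $e$ under $\mu$. Let $e'$ be such an idempotent for
$\bar x'$. By our assumption each of $e$ and $e'$ lies in the two-sided ideal
generated by the other. Two such idempotents in a finite semigroup are conjugate
(see \cite{PP}), so there are words $u$ and $v$ with $e=\mu(uv)$ and
$e'=\mu(vu)$. Now
\[
\bar x\in T\iff(uv)^\omega\in K\iff(vu)^\omega\in K\iff\bar x'\in T.\qedhere
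\]
\end{proof}

For a nonempty finite word $w$ let $w\rev$ be $w$ read backwards.

\begin{lemma}\label{lem:rev}
For every tail set $T$ there is a unique tail set $T\rev$ such that
$w^\omega\in T\iff(w\rev)^\omega\in T\rev$ for all $w$. The operation
$T\mapsto T\rev$ is an involution that commutes with Boolean operations,
substitutions and projections. It sends $G_\tau$ to $G_{\tau\rev}$, and it fixes
all symmetric tail sets.
\end{lemma}

\begin{proof}
By (A1) every nonempty tail set contains a periodic word, so a tail set is
determined by its periodic members. The set $G_{\tau\rev}$ has the required
property for $T=G_\tau$. Together with Lemma~\ref{lem:rec} this gives everything
except the assertion about projections.

The section of $T$ at $w^\omega$ is regular, so it has an ultimately periodic
member if it is nonempty. Hence $w^\omega$ is in the projection of $T$ if and
only if $(w^k,v)^\omega\in T$ for some $k$ and some word $v$ of the same length
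as $w^k$. Reversing $(w^k,v)$, we see that this holds if and only if
$(w\rev)^\omega$ is in the projection of $T\rev$.
\end{proof}

\subsection*{Two structures}

Let $\fA$ be the structure with universe $\N^\N/\fin$ that has a relation for
each tail set $T\in\calR$. Let $\fA\rev$ have the same universe and language,
with the symbol for $T$ interpreted as $T\rev$. We do not distinguish between a
real and its class when this is harmless.

By induction, each formula defines a tail set $T$ in $\fA$ and defines $T\rev$ in
$\fA\rev$. So the two structures are elementarily equivalent. They also have the
same definable sets, and hence the same types and the same algebraic closure
operator $\acl$. The code of $T$ does not depend on the model of set theory in
which we work. Thus the $\fA$ of the ground model is an elementary substructure
of the $\fA$ of any generic extension.

For $(\pow(\N)/\fin,\sigma)$, which is definable in $\fA$ when all regular sets
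are allowed, the next lemma is due to Brian and Farah \cite{BF}.

\begin{lemma}\label{lem:sat}
The structures $\fA$ and $\fA\rev$ are $\aleph_1$-saturated.
\end{lemma}

\begin{proof}
Let the formulas $T_n(\bar m_n,v)$ define a decreasing sequence of nonempty sets,
and pick $b_n$ in the $n$th set. Take $\mu_n$ as in (A2) for $T_n$, composed with
the relevant colouring. By Ramsey's theorem and diagonalization there is an
infinite $Z\subseteq\N$ such that, for all $n$ and $k$, the block of
$(\bar m_n,b_k)$ on $[z,z')$ has a constant $\mu_n$-value $e_{n,k}$ for all
sufficiently large $z<z'$ in $Z$.

Choose $k_0<k_1<\cdots$ such that $e_{n,k_l}=e_{n,k_n}$ whenever $l\ge n$. Then
choose $z_0<z_1<\cdots$ in $Z$ with $z_l$ sufficiently large for the pairs
$(n,k_l)$, $n\le l$. Let $b$ agree with $b_{k_l}$ on $[z_l,z_{l+1})$. For
$l\ge n$ the blocks of $(\bar m_n,b)$ and $(\bar m_n,b_{k_n})$ on that interval
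have the same $\mu_n$-value. So $T_n(\bar m_n,b)$ holds for every $n$.
\end{proof}

The following lemma relates arbitrary members of $\calR$ to tail sets.

\begin{lemma}\label{lem:change}
Let $S\in\calR$, with its variables divided as $(\bar x,\bar z)$. There are a tail
set $T_S$, and a function $g_S$ from tuples $\bar x$ to reals whose graph is in
$\calR$, such that:
\begin{enumerate}
\item $(\bar x,\bar z')\in S$ for some $\bar z'=^*\bar z$ if and only if
$(\bar x,g_S(\bar x),\bar z)\in T_S$;
\item $g_S(\bar x)\in\acl(\bar x)$;
\item if $r$ has the same type over $\bar x$ as $g_S(\bar x)$, then the
$=^*$-class of $r$ is the section at $\bar x$ of a member of $\calR$.
\end{enumerate}
\end{lemma}

\begin{proof}
We code finite objects by natural numbers. In the symmetric case let
$I(\bar x,\bar z)$ be the set of colours that occur infinitely often, and let
$g_S(\bar x)$ be the constant sequence with value
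$\{I(\bar x,\bar z):(\bar x,\bar z)\in S\}$. Let $T_S$ say that its middle
argument is eventually constant, with a value that contains $I(\bar x,\bar z)$.
If $(\bar x,\bar z_0)\in S$ and $I(\bar x,\bar z_0)=I(\bar x,\bar z)$, then
replacing a long initial segment of $\bar z$ by that of $\bar z_0$ produces a
member of $S$. This proves (1), and (2) and (3) are clear.

In the other case fix a B\"uchi automaton for $S$. Let $g_S(\bar x)(n)$ be the set
of states that can be reached by reading the first $n$ letters of
$(\bar x,\bar z)$ for some $\bar z$. Let $(\bar x,r,\bar z)\in T_S$ mean that
there is a sequence of states $q_n$, infinitely many of them accepting, such that
for almost all $n$ we have $q_n\in r(n)$ and the $n$th letter of
$(\bar x,\bar z)$ allows a transition from $q_n$ to $q_{n+1}$. Then (1) holds.

The real $r=g_S(\bar x)$ obeys a recursion $r(n+1)=d(r(n),\bar x(n))$, where $d$
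is arithmetical and has finite range. Obeying this recursion for almost all $n$
is a tail condition. Two solutions that agree at one sufficiently late place
agree from there on, so there are only finitely many solutions modulo $=^*$. This
gives (2). Each solution is determined by the recursion and a finite initial
segment, which gives (3).
\end{proof}

\subsection*{From isomorphisms to homeomorphisms}

For $u\in\Nstar$ let $\I_u$ be the fibre of $\pi^*$ over $u$. It meets
$(\N\times\{0\})^*$ in a single point $\bar0_u$, and $(\N\times\{1\})^*$ in a
single point $\bar1_u$. A lift $H$ of $h$ is \emph{order-preserving} if
$H(\bar0_u)=\bar0_{h(u)}$ and $H(\bar1_u)=\bar1_{h(u)}$ for all $u$.

\begin{proposition}\label{prop:homeo}
An isomorphism $\varphi:\fA\to\fA\rev$ restricts to an automorphism of
$\pow(\N)/\fin$. The autohomeomorphism $h$ of $\Nstar$ given by
$h[A^*]=\varphi(A)^*$ has an order-preserving lift. If $\calR$ is the class of
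all regular sets then $h\circ\sigma=\sigma^{-1}\circ h$.
\end{proposition}

\begin{proof}
We use the lattice base of \cite[Section~3]{BDH}. Enumerate the finite unions of
closed, possibly degenerate, rational intervals in $\I$ recursively and without
repetitions as $B_0=\emptyset$, $B_1=\I$, $B_2,\ldots$. For a real $x$ put
$F_x=\bigcup_n\{n\}\times B_{x(n)}$. The sets $F_x^*$ form a lattice base for the
closed sets of $\Mstar$, and $F_x^*\subseteq F_y^*$ if and only if
$B_{x(n)}\subseteq B_{y(n)}$ for almost all $n$.

This last condition defines a symmetric tail set, so $\varphi$ preserves it. By
Wallman duality there is an autohomeomorphism $H$ of $\Mstar$ with
$H[F_x^*]=F_{\varphi(x)}^*$. For the same reason $\varphi$ preserves
$\pow(\N)/\fin$ and fixes every constant sequence. For $A\subseteq\N$ the set
$F_A^*$ is the preimage of $A^*$ under $\pi^*$, so $H$ lifts $h$. It is
order-preserving because it maps each of $(\N\times\{0\})^*$ and
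$(\N\times\{1\})^*$ onto itself.

If all regular sets are allowed then the relation $B=^*A+1$ is a tail set, and
its reverse is $B=^*A-1$. Hence $\varphi(A+1)=^*\varphi(A)-1$.
\end{proof}

By a \emph{map} we shall mean an elementary bijection from a subset of $\fA$ onto
a subset of $\fA\rev$. The inverse of a map is again a map. A map is
\emph{closed} if its domain, and hence its range, is algebraically closed. Every
map extends to the algebraic closure of its domain.

The empty function is a map. In the symmetric case every automorphism of
$\pow(\N)/\fin$ is a map as well. This follows from Lemma~\ref{lem:rec}, because
for a tuple of subsets of $\N$ a recurrence set just says that some Boolean
combination is infinite.

\begin{remark}
Under $\CH$ the two structures are saturated, and so they are isomorphic. Thus
the conjugacy theorem of \cite{Brian}, with a conjugacy that lifts, already
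follows from Proposition~\ref{prop:homeo}.
\end{remark}

\section{A proof of Theorem~\ref{thm:lift}}\label{sec:proof}

A \emph{task} is a choice of $\calR$ together with a closed map $\varphi$, such
that either
\begin{itemize}
\item[(a)] $\varphi$ is countable, or
\item[(b)] $\calR$ is the symmetric class and
$\dom\varphi=\ran\varphi=\acl(\pow(\N)/\fin)$.
\end{itemize}

\begin{theorem}\label{thm:tasks}
Let $\{(\calR_j,\varphi_j):j\in J\}$ be a nonempty set of tasks, and put
$\kappa=(\cee+|J|)^{\aleph_0}$. There is a ccc poset of cardinality at most
$\kappa$ which forces that every $\varphi_j$ extends to an isomorphism between the
structures $\fA$ and $\fA\rev$ of the extension that correspond to $\calR_j$.
\end{theorem}

Every autohomeomorphism of $\Nstar$ gives a task of type (b). So
Theorem~\ref{thm:lift} follows from Theorem~\ref{thm:tasks} and
Proposition~\ref{prop:homeo}. The rest of this section proves
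Theorem~\ref{thm:tasks}.

We need the following form of the Kuratowski--Ulam theorem
\cite[Theorem~A.1]{MT}.
\begin{itemize}
\item[(KU)] Let $f:X\to Y$ be a continuous open surjection between Polish spaces.
A Borel set $B\subseteq X$ is comeager if and only if $B\cap f^{-1}(y)$ is
comeager in $f^{-1}(y)$ for comeager many $y$.
\end{itemize}
It follows that an arbitrary subset of $Y$ is comeager if and only if its
preimage is.

\subsection*{Spaces of realizations}

Let $M\subseteq\fA$. A set of sequences $\bar b=\langle b_i:i\in I\rangle$ of reals
is \emph{regular over $M$} if it has the form
$\{\bar b:(\bar m,b_{i_1},\ldots,b_{i_k})\in S\}$, where $S\in\calR$ and $\bar m$
is a tuple of reals whose classes lie in $M$. Changing $\bar m$ in finitely many
places can be compensated for by changing $S$.

Suppose that $M$ and $I$ are countable and that $p$ is a complete type over $M$
in variables indexed by $I$. Let $R(p)$ be the set of all sequences of reals (not
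classes) that realize $p$, with the topology generated by the sets that are
regular over $M$. This is a variant of the B\"uchi topology, which was shown to be
Polish in \cite{CFL}.

\begin{lemma}\label{lem:R}
Let $M$ and $p$ be as above.
\begin{enumerate}
\item $R(p)$ is a nonempty Polish space with the usual Borel sets.
\item If $M=\acl(M)$ then every point of $R(p)$ can be moved into any nonempty
open set by a finite change.
\item If $p_0$ is the restriction of $p$ to some of its variables, then the
projection $R(p)\to R(p_0)$ is continuous, open and onto.
\item If $c\in\acl(M)$ then the $=^*$-class of $c$ is regular over $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Call a member of $\calR$ simple if it is a union of closed members of
$\calR$. Every member of $\calR$ is a union of Boolean combinations of simple
sets. For the class of all regular sets this follows from (A3), because ``the
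state $q$ is visited finitely often'' is simple. For the symmetric class use the
simple sets that prescribe an initial segment of the colours, or say that a
colour occurs at most $k$ times, or say that it occurs finitely often.

A Polish topology remains Polish, with the same Borel sets, when countably many
closed sets are declared open \cite[13.2, 13.3]{Kechris}. Starting from the
product topology, do this first for the sections over $M$ of the closed members
of $\calR$, and then for the complements of the sections of the simple sets. The
result is the topology generated by the sets regular over $M$. In it $R(p)$ is
closed, and it is nonempty by Lemma~\ref{lem:sat}.

(2) Let a basic open set be given by $S$ and $\bar m$. We have $g_S(\bar m)\in M$.
If the open set meets $R(p)$ then $p$ contains $T_S(\bar m,g_S(\bar m),\bar v)$.
Now apply Lemma~\ref{lem:change}(1).

(3) Continuity is clear, and the projection is onto by saturation. Let
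$(\bar b,\bar c)\in R(p)$, with $\bar b\in R(p_0)$, and suppose that
$(\bar m,\bar b,\bar c)\in S$; only finitely many coordinates matter here. Put
$r=g_S(\bar m,\bar b)$. The type of $r$ over $M\cup\bar b$ is algebraic, so it is
isolated by a formula $\theta(\bar b,v)$ with parameters in $M$. The condition
$\theta(\bar b',g_S(\bar m,\bar b'))$ on $\bar b'$ is regular over $M$, and defines
a neighbourhood $U$ of $\bar b$ in $R(p_0)$.

Let $\bar b'\in U$ and $r'=g_S(\bar m,\bar b')$. Then $(\bar b',r')$ and
$(\bar b,r)$ have the same type over $M$. Choose $\bar c'$ such that
$(\bar b',r',\bar c')$ and $(\bar b,r,\bar c)$ have the same type over $M$. Then
$(\bar m,\bar b',r',\bar c')\in T_S$, so after a finite change to $\bar c'$ we have
$(\bar m,\bar b',\bar c')\in S$. Thus $U$ is contained in the projection of the
given open set.

(4) Let $q=\tp(c/M)$. The Polish space $R(q)$ is countable, so it has an isolated
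point $c_0$. Since $q$ is isolated by a formula, $\{c_0\}$ is the section of some
$S\in\calR$ at some $\bar m$ from $M$. With $r_0=g_S(\bar m)$, the formula
$T_S(\bar m,r_0,v)$ defines the class of $c_0$. Choose $r$ such that $(r,c)$ and
$(r_0,c_0)$ have the same type over $M$. Then $T_S(\bar m,r,v)$ defines the class
of $c$. By Lemma~\ref{lem:change}(3) the parameter $r$ can be removed by a
projection.
\end{proof}

The next lemma describes how a generic realization behaves with respect to
additional parameters. A \emph{recurrence formula} is one of the form
$G_\tau(\bar m,\bar v)$.

\begin{lemma}\label{lem:free}
Let $M\subseteq N\subseteq\fA$ be countable, with $M=\acl(M)$, and let $p$ be a
complete $1$-type over $M$. There is a unique complete type $p^N\supseteq p$ over
$N$ that contains every recurrence formula over $N$ that is consistent with $p$.
The set $R(p^N)$ is a dense $G_\delta$-subset of $R(p)$, and it is equal to the
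set $R(p^{\acl(N)})$. A subset of it is meager in the space $R(p^N)$ if and only
if it is meager in $R(p)$.
\end{lemma}

\begin{proof}
A recurrence formula consistent with $p$ defines a nonempty $G_\delta$-subset of
$R(p)$ that is invariant under finite changes. By Lemma~\ref{lem:R}(2) this subset
is dense. Let $Y$ be the intersection of all these sets. The points of $Y$ satisfy
exactly the same recurrence formulas over $N$. By Lemma~\ref{lem:rec} they have a
common type $p^N$ over $N$, and $Y=R(p^N)$.

Put $N'=\acl(N)$. Let $b\in Y$ and let $b'$ realize $p^{N'}$. The elementary
function that fixes $N$ and sends $b'$ to $b$ extends to one that permutes $N'$.
The definition of $p^{N'}$ is invariant under that permutation, so $b$ realizes
$p^{N'}$. Thus $Y=R(p^{N'})$.

Let $U$ be a nonempty basic open subset of the space $R(p^N)$. By
Lemma~\ref{lem:R}(2), applied to $N'$, every point of $Y$ can be moved into $U$ by
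a finite change. Interchanging two given values at one given place is an
autohomeomorphism of $R(p)$, and these generate a countable group whose orbits
are the $=^*$-classes. So countably many translates of $U$ cover $Y$, and $U$ is
not meager in $R(p)$.

The two topologies on $Y$ have the same Borel sets, so they agree on a set
$Y_0\subseteq Y$ that is a dense $G_\delta$ in $R(p)$. We have just seen that
$Y_0$ meets every $U$. Hence $Y_0$ is a dense $G_\delta$ in both spaces, and the
last assertion follows.
\end{proof}

\subsection*{Interchanging two moves}

Let $\varphi$ be a countable map and $\bar a$ a countable sequence of reals. The
sequences $\bar b$ for which $\varphi\cup\{(a_i,b_i)\}_i$ is a map are the
realizations of one type over $\ran\varphi$. We denote their space by
$R(\varphi,\bar a)$.

For finite $\bar a$ let $X(\varphi,\bar a)$ be the set of pairs $(\bar b,\psi)$,
where $\bar b\in R(\varphi,\bar a)$ and $\psi$ is a map with domain
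$\acl(\dom\varphi\cup\bar a)$ that extends $\varphi$ and sends $\bar a$ to
$\bar b$. A \emph{special set} is a set of the form
\begin{equation}\label{eq:special}
\{(\bar b,\psi):(\bar m,\bar b,\psi(\bar r))\in S\}.
\end{equation}
Here $\bar m$ is a tuple of reals from $\ran\varphi$, $\bar r$ is a finite tuple
from $\acl(\dom\varphi\cup\bar a)$, and $S\in\calR$ is invariant under finite
changes in the coordinates occupied by $\psi(\bar r)$. The special sets form a
countable Boolean algebra, which we take as a base for $X(\varphi,\bar a)$.

\begin{lemma}\label{lem:X}
The space $X(\varphi,\bar a)$ is Polish. If $\bar r$ enumerates
$\acl(\dom\varphi\cup\bar a)$, repetitions allowed, then the natural function
$R(\varphi,\bar a\bar r)\to X(\varphi,\bar a)$ is continuous, open and onto. The
space $X(\varphi,\emptyset)$ has the topology of pointwise convergence, so that
inversion is a homeomorphism from it onto $X(\varphi^{-1},\emptyset)$.
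\end{lemma}

\begin{proof}
The natural function is clearly continuous and onto. It sends the basic open set
given by $S$ to the special set given by the saturation of $S$ under finite
changes in the coordinates that correspond to $\bar r$. So it is open.

By Lemma~\ref{lem:R}(4) each value $\psi(r)$ is a class that is regular over
$\ran\varphi\cup\bar b$. This proves the last assertion, and it shows that the
special sets separate points. So $X(\varphi,\bar a)$ is separable and metrizable.
Being an open continuous image of a Polish space, it is Polish
\cite[8.19]{Kechris}.
\end{proof}

The relation $r\in\acl(\bar x)$ between reals is Borel and has countable
sections. By the Lusin--Novikov theorem we can fix Borel functions $\rho_n$ such
that, for every finite tuple $\bar x$, the reals $\rho_n(\bar x)$ are exactly the
reals algebraic over $\bar x$. We include the coordinate projections among them.
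By $\Pi^1_1$-absoluteness they keep this property in generic extensions. A map
between the algebraic closures of two countable sequences of reals is coded by
recording which values of the $\rho_n$ it matches. Borel properties of maps are
understood in terms of these codes.

A \emph{move} is a real $a$ together with a direction, forth or back. For a forth
move, $R(\varphi,a)$ and $X(\varphi,a)$ are as above. For a back move we form
these spaces with $\varphi^{-1}$ and invert the resulting maps, so that the
response $b$ is a preimage of $a$. We write $\forall^*$ for ``for comeager many''.

\begin{proposition}\label{prop:commute}
Let $\varphi$ be a countable closed map, and let $a$ and $a'$ be moves. For every
Borel property $\Theta$ of triples $(b,b',\chi)$ the following are equivalent:
\begin{gather*}
\forall^*(b,\psi)\in X(\varphi,a)\quad\forall^*(b',\chi)\in X(\psi,a')\quad\Theta,\\
\forall^*(b',\psi')\in X(\varphi,a')\quad\forall^*(b,\chi)\in X(\psi',a)\quad\Theta.
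\end{gather*}
\end{proposition}

\begin{proof}
We use strings of quantifiers, each of which enlarges a current map $\eta$. The
quantifier $\qu{\bar a}$ stands for $\forall^*\bar b\in R(\eta,\bar a)$, after
which the new pairs are added to $\eta$. The quantifier $\qcl$ stands for
$\forall^*\psi\in X(\eta,\emptyset)$, after which $\psi$ is the current map.

Consider forth moves first. By Lemma~\ref{lem:R}(3) and (KU) we have
$\qu{\bar a}\qu{\bar a'}=\qu{\bar a\bar a'}$ on Borel properties. Let $\bar r_0$
enumerate $\acl(\dom\eta)$ and let $\bar r$ enumerate $\acl(\dom\eta\cup\{a\})$. By
Lemma~\ref{lem:X} the quantifier over $X(\eta,a)$ is
$\qu{a\bar r}=\qu a\qu{\bar r}=\qu a\qcl$. Since $\bar r_0\bar r$ enumerates the
same set as $\bar r$, we also get
\[
\qcl\qu a\qcl=\qu{\bar r_0}\qu a\qu{\bar r}=\qu{a\bar r_0\bar r}=\qu a\qcl.
\]
These identities hold for every countable $\eta$. They hold for back moves too,
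because $\qcl$ is unaffected by inversion.

The two assertions in the proposition are therefore $\qu a\qu{a'}\Theta'$ and
$\qu{a'}\qu a\Theta'$, where $\Theta'$ is $\qcl\Theta$. This last quantifier ranges
over the branches of a finitely branching tree that is a Borel function of
$(b,b')$. So $\Theta'$ is Borel, by the Montgomery--Novikov theorem
\cite[16.1]{Kechris}. If the moves have the same direction then both assertions
say $\qu{aa'}\Theta'$, and we are done.

Suppose that $a$ goes forth and $a'$ goes back. Put $M=\dom\varphi$ and
$M'=\ran\varphi$. Let $p$ be the image of $\tp(a/M)$ under $\varphi$, and let $p'$
be the image of $\tp(a'/M')$ under $\varphi^{-1}$. Put
\[
Y=R\bigl(p^{M'\cup\{a'\}}\bigr)\qquad\text{and}\qquad
Y'=R\bigl((p')^{M\cup\{a\}}\bigr),
\]
and take any $b\in Y$ and $b'\in Y'$. A formula $G_\tau(\bar m,v,v')$ over $M$
holds of $(a,b')$ if and only if it is consistent with $\tp(a/M)(v)\cup p'(v')$.
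Likewise $G_{\tau\rev}(\varphi(\bar m),v,v')$ holds of $(b,a')$ if and only if it
is consistent with $p(v)\cup\tp(a'/M')(v')$. Since $\varphi$ is elementary these
two conditions are equivalent. By Lemma~\ref{lem:rec} the relation
$\varphi\cup\{(a,b),(b',a')\}$ is a map.

So for every $b\in Y$ the inner quantifier in $\qu a\qu{a'}$ ranges over the space
$Y'$, and for every $b'\in Y'$ the inner quantifier in $\qu{a'}\qu a$ ranges over
$Y$. By Lemma~\ref{lem:free} the outer quantifiers may also be taken over $Y$ and
$Y'$, respectively. By (KU) both assertions say that $\Theta'$ is comeager in
$Y\times Y'$.
\end{proof}

\subsection*{The construction}

Let $\varphi$ be a closed map, now of any cardinality, and let $a$ be a move. Pass
to an extension in which $\varphi$ is countable, and let $\QQ(\varphi,a)$ be the
poset of (codes for) nonempty special subsets of $X(\varphi,a)$, ordered by
inclusion. For a forth move, Lemma~\ref{lem:change} and the closedness of $\varphi$
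show that the set \eqref{eq:special} is nonempty if and only if
\begin{equation}\label{eq:nonempty}
\bigl(\varphi^{-1}(\bar m),\ \varphi^{-1}(g_S(\bar m)),\ a,\ \bar r\bigr)\in T_S\rev.
\end{equation}
The same criterion, with $\varphi$ in place of $\varphi^{-1}$, applies to back
moves. As the special sets form a Boolean algebra, this also determines the order.
So $\QQ(\varphi,a)$ belongs to the original model, and its definition is absolute.

Over the extension this poset is Cohen forcing for the Polish space
$X(\varphi,a)$. Every condition belongs to a filter that is generic over the
extension, and hence over the original model. So over either model
$\QQ(\varphi,a)$ adds a pair $(b,\psi)$ that lies in exactly the special sets of
the generic filter, and a Borel property of this pair is forced if and only if it
is comeager. Forcing a Borel property with a countable poset is itself a Borel
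condition on the parameters. Therefore Proposition~\ref{prop:commute} says that
\begin{equation}\label{eq:swap}
\QQ(\varphi,a)*\QQ(\dot\psi,a')\quad\text{and}\quad\QQ(\varphi,a')*\QQ(\dot\psi',a)
\end{equation}
force the same Borel properties of $(b,b',\chi)$.

We iterate these posets along the ordinal $\delta=\kappa\cdot\omega_1$. Each
$\alpha<\delta$ will be given a task $j(\alpha)$ and a direction. A \emph{state} on
$E\subseteq\delta$ consists of reals $x_\alpha$ and $y_\alpha$ for $\alpha\in E$,
and of maps $\varphi_j^E\supseteq\varphi_j$ for $j\in J$. We require that
$\varphi_{j(\alpha)}^E(x_\alpha)=y_\alpha$ and
\[
\dom\varphi_j^E=\acl\bigl(\dom\varphi_j\cup\{x_\alpha:\alpha\in E,\ j(\alpha)=j\}\bigr).
\]

We need a language for describing states. A \emph{left term} for $j$ is an
expression $\rho_n(\bar m,x_{\alpha_1},\ldots,x_{\alpha_k})$, where $\bar m$ is a
tuple of reals from $\dom\varphi_j$ and $j(\alpha_i)=j$ for all $i$. A \emph{right
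term} is defined in the same way from $\ran\varphi_j$ and the $y_\alpha$. A
\emph{statement} is a finite Boolean combination of expressions
\[
(\bar w,\varphi_j^E(\bar v))\in S\qquad\text{and}\qquad
(\bar v,(\varphi_j^E)^{-1}(\bar w))\in S.
\]
Here $\bar v$ and $\bar w$ are tuples of left and right terms for $j$, and
$S\in\calR_j$ is invariant under finite changes in its second group of
coordinates. The \emph{support} of a statement is the finite set of ordinals that
it mentions. Its truth value does not change when the state is extended to a
larger set, and a state is determined by the statements that it satisfies. There
are at most $\kappa$ statements.

A \emph{recipe} is a family of statements
$\langle\Theta_{n,m,i}:n,m,i\in\N\rangle$. It computes a real $a$ from a state:
$a(n)$ is the least $m$ for which some $\Theta_{n,m,i}$ holds, or $0$ if there is
no such $m$.

Divide $\delta$ into $\omega_1$ consecutive intervals of length $\kappa$. By
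recursion, assign to the ordinals in each interval all possible triples
consisting of a task, a direction, and a recipe supported in the earlier
intervals. Let $D_\alpha\subseteq\alpha$ be the countable union of the supports in
the recipe of $\alpha$.

A \emph{schedule} is a transfinite sequence $s$ of distinct ordinals below $\delta$
in which every $\alpha$ is preceded by all members of $D_\alpha$. We write
concatenation as juxtaposition. To a schedule $s$ we attach a finite-support
iteration $\PP_s$, which adds a generic state on the range of $s$. At the entry
$\alpha$, let $a$ be computed by the recipe of $\alpha$ from the state built so
far, and force with $\QQ(\varphi,a)$, where $\varphi$ is the current map for the
task $j(\alpha)$. If $(b,\psi)$ is the generic pair, replace $\varphi$ by $\psi$,
and let $(x_\alpha,y_\alpha)$ be $(a,b)$ or $(b,a)$ according to the direction. At
limits take unions.

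Call $A\subseteq\delta$ \emph{hereditary} if $D_\alpha\subseteq A$ for all
$\alpha\in A$. We identify a set of ordinals with its increasing enumeration, so
that hereditary sets are schedules. Every countable subset of $\delta$ is
contained in a countable hereditary set. Our poset is $\PP=\PP_\delta$.

\subsection*{Rearranging the iteration}

We work in Boolean completions, and the \emph{value} of a statement is its Boolean
value for the generic state. A statement is \emph{special for $\alpha$} if it
describes a special set for the step $\alpha$. For a forth move this means that it
has the form $(\bar w,y_\alpha,\varphi_{j(\alpha)}^E(\bar v))\in S$, where the terms
$\bar w$ do not mention $\alpha$. For a back move we take the mirror image.

\begin{lemma}\label{lem:dense}
The nonzero values of statements are dense in $\PP_s$. In $\PP_{s\alpha}$ it
suffices to use conjunctions $\Theta_0\wedge\Theta_1$, where $\Theta_0$ is supported
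in $s$ and $\Theta_1$ is special for $\alpha$.
\end{lemma}

\begin{proof}
We use induction on the length, the limit case being immediate from finite
supports. Given $(p,\dot q)\in\PP_{s\alpha}$, strengthen $p$ so that it decides a
statement $\Theta_1$ that describes $\dot q$, and then so that it is the value of a
statement $\Theta_0$. Now $(p,\dot q)$ is the value of $\Theta_0\wedge\Theta_1$.
\end{proof}

Write $s\sim t$ if the schedules $s$ and $t$ have the same range and $\PP_s$ and
$\PP_t$ force the same statements. By Lemma~\ref{lem:dense} there is then an
isomorphism between the completions that carries one generic state to the other.
Consequently $s\sim t$ implies $su\sim tu$. Note also that a schedule and an
initial segment of it force the same statements supported in that segment.

\begin{lemma}\label{lem:blocks}
If $st$ and $su$ are schedules, and $t$ and $u$ have disjoint ranges, then
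$stu\sim sut$.
\end{lemma}

\begin{proof}
\emph{Step 1: $t$ and $u$ have length one.} Both moves are computed from the state
on $s$. If they belong to the same task, apply \eqref{eq:swap} in the extension by
$\PP_s$. Otherwise the two steps form a product.

\emph{Step 2: $u$ is a single ordinal $\alpha$.} We use induction on the length of
$t$. If $t=t'\gamma$ then $st'\gamma\alpha\sim st'\alpha\gamma\sim s\alpha t'\gamma$
by Step~1 and the inductive hypothesis.

Suppose that $t$ has limit length. Let $\mathcal S$ be the family of conjunctions
$\Theta_0\wedge\Theta_1$ that Lemma~\ref{lem:dense} provides for $\PP_{st\alpha}$.
Up to equivalence it is closed under conjunction. Its nonzero values are dense in
$\PP_{st\alpha}$. They are also dense in $\PP_{s\alpha t}$, which is the direct
limit of the posets $\PP_{s\alpha t'}$ for proper initial segments $t'$ of $t$,
because $s\alpha t'\sim st'\alpha$.

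We claim that the same members of $\mathcal S$ have nonzero value in both posets.
Let $\Theta_0\wedge\Theta_1$ be supported in $st'\alpha$. Its value in
$\PP_{st\alpha}$ is nonzero if and only if some condition in $\PP_{st}$ forces that
$\Theta_0$ holds and that $\Theta_1$ describes a nonempty set. By
\eqref{eq:nonempty} this is a property of the state on $st'$ alone, since the map
of that state is closed and so has $g_S(\bar m)$ in its range. Moreover it is the
same property that one obtains for $\PP_{st'\alpha}$. Hence the value is nonzero in
$\PP_{st\alpha}$ if and only if it is nonzero in $\PP_{st'\alpha}$. By the
inductive hypothesis this holds if and only if it is nonzero in
$\PP_{s\alpha t'}$, or equivalently in $\PP_{s\alpha t}$.

So $\mathcal S$ gives dense subsets of the two posets with the same compatibility
relation, and this induces an isomorphism of the completions. Corresponding
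generic states satisfy the same members of $\mathcal S$. They therefore agree on
$st$, and they agree at $\alpha$ because special sets separate points. Thus
$st\alpha\sim s\alpha t$.

\emph{Step 3: the general case.} We use induction on the natural sum of the lengths
of $t$ and $u$, both of which we may assume to be nonzero. If $u=u'\alpha$ then
$stu'\alpha\sim su't\alpha\sim su'\alpha t$ by the inductive hypothesis and Step~2.
The case in which $t$ has a last entry is symmetric.

If both lengths are limits, let $\Theta$ be supported in $st'u'$, with $t'$ and
$u'$ proper initial segments. Any two consecutive schedules in the list
\[
stu,\quad stu',\quad su't,\quad su't',\quad st'u',\quad st'u,\quad sut',\quad sut
\]
either are equivalent by the inductive hypothesis, or are such that one is an
initial segment of the other. So $\Theta$ is forced by all of them or by none.
\end{proof}

\begin{lemma}\label{lem:front}
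If $A\subseteq B$ are hereditary and $C=B\setminus A$, then $B\sim AC$.
\end{lemma}

\begin{proof}
We use induction on the order type of $B$. Suppose that $B$ has a largest element
$\alpha$. Then $B\sim(A\cap\alpha)(C\cap\alpha)\alpha$. If $\alpha\in C$ this is
$AC$, and if $\alpha\in A$ it is equivalent to $AC$ by Lemma~\ref{lem:blocks}.

Suppose that $B$ is nonempty and has no largest element, and let $\Theta$ be
supported below some $\beta\in B$. By the inductive hypothesis, $B$ forces $\Theta$
if and only if $(A\cap\beta)(C\cap\beta)$ does. That schedule is an initial segment
of $(A\cap\beta)(C\cap\beta)(A\setminus\beta)$, which by Lemma~\ref{lem:blocks} is
equivalent to the initial segment $A(C\cap\beta)$ of $AC$.
\end{proof}

Thus, for every hereditary $A$, the poset $\PP_A$ embeds completely into $\PP$, and
the embedding preserves the values of statements. This is the familiar behaviour
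of Hechler's iterations along well-founded partial orders \cite{Hechler}.

\subsection*{Verification of the countable chain condition}

\begin{lemma}\label{lem:countable}
If $s$ is a countable schedule then $\PP_s$ has a countable dense subset.
\end{lemma}

\begin{proof}
We use induction on the length of $s$. Limits are immediate. So assume that
$\PP_s$ has a countable dense subset, and work in an extension $V[G]$ by $\PP_s$.
It suffices to show that the next poset $\QQ(\varphi,a)$ has a countable dense
subset. For a task of type (a) the map $\varphi$ is countable, and so is the poset.
Consider a task of type (b) and, by symmetry, a forth move.

In the symmetric case algebraic elements are definable. Indeed, suppose that
$c\ne^*c'$ have the same type over $\bar m$ and satisfy $T(\bar m,v)$. Take an
infinite set $Z$ of places at which they differ, so thin that every colour that
recurs in $(\bar m,c)$ also recurs outside $Z$. Replacing $c$ by $c'$ on any subset
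of $Z$ does not alter the set of recurring colours, so $T(\bar m,v)$ has infinitely
many solutions in $\fA$. It follows that $(b,\psi)\mapsto b$ is a bijection from
$X(\varphi,a)$ onto $R(\varphi,a)$. It is a homeomorphism by
Lemmas~\ref{lem:R}(3) and~\ref{lem:X}. Here and below, spaces are computed in an
extension in which $\varphi$ is countable.

We now use the property of Cohen extensions that underlies \cite{SS89}. For
$W\subseteq\N$ in $V[G]$, the ideal of all sets in $\pow(\N)\cap V$ that are almost
disjoint from $W$ is countably generated modulo finite sets. As generators one can
take the sets $\{k:q\Vdash k\notin\dot W\}$, for $q\in G$ in the countable dense
set.

Choose a countable algebraically closed $M\subseteq\dom\varphi$ with the following
two properties. It contains the reals $x_\alpha$ added so far for this task, and it
contains such generators for every set
\[
W=\{n:(\bar m(n),a(n))\in P\},
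\]
where $P$ is arithmetical and $\bar m$ is from $M$. Put $N=M\cup(\pow(\N)\cap V)$,
so that $\dom\varphi=\acl(N)$, and let $p=\tp(a/M)$. We claim that $a$ realizes
$p^N$.

Suppose that $a$ fails the recurrence formula
``$(\bar m(n),\bar z(n),v(n))\in P$ infinitely often'', where $\bar m$ is from $M$
and $\bar z$ is an $l$-tuple from $\pow(\N)\cap V$. For each $\varepsilon\in2^l$ the
ground-model set $\{n:\bar z(n)=\varepsilon\}$ is almost disjoint from
$\{n:(\bar m(n),\varepsilon,a(n))\in P\}$. So it is almost contained in a set
$Z_\varepsilon\in M$ with the same property. The type $p$ records that
$Z_\varepsilon$ has this property. Hence the formula is inconsistent with $p$,
which proves the claim.

By Lemma~\ref{lem:free} the real $a$ realizes $p^{\dom\varphi}$. So
$R(\varphi,a)=R(q^{\ran\varphi})$, where $q$ is the image of $p$ under $\varphi$. Let
$U$ be a nonempty basic clopen subset of $R(\varphi,a)$. By Lemma~\ref{lem:free} it
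is nonmeager in $R(q)$, hence comeager in a nonempty basic open subset $U_0$ of
$R(q)$. Then $(U_0\cap R(\varphi,a))\setminus U$ is open and meager in
$R(\varphi,a)$, so it is empty, while $U_0\cap R(\varphi,a)$ is not. Thus the
countably many sets that are regular over $\varphi[M]$ give a dense subset of
$\QQ(\varphi,a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tasks}]
To see that $\PP$ is ccc it suffices, by Lemma~\ref{lem:dense}, to consider a
maximal antichain $\mathcal W$ that consists of values of statements. Choose
countable hereditary sets $A_0\subseteq A_1\subseteq\cdots$ as follows. Given $A_n$,
take a countable dense subset of $\PP_{A_n}$. For each of its elements select a
compatible member of $\mathcal W$, and put the supports of the selected members
into $A_{n+1}$.

Let $A=\bigcup_nA_n$. Every statement supported in $A$ is supported in some $A_n$,
so the selected members form a countable predense subset of $\PP_A$. By
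Lemma~\ref{lem:front} this set is predense in $\PP$, and so it is all of
$\mathcal W$. Thus $\PP$ is ccc. By Lemma~\ref{lem:dense} it has a dense subset of
cardinality at most $\kappa$.

By the ccc and Lemma~\ref{lem:dense}, every real $a$ of the extension is computed
by a ground-model recipe. The supports in this recipe are bounded in $\delta$. So
for every $j$ the real $a$ is played both as a forth move and as a back move for
the task $j$. Hence $\varphi_j^\delta$ is defined on all of $\fA$ and is onto
$\fA\rev$.
\end{proof}

\section{Order-reversing autohomeomorphisms of $\Hstar$}\label{sec:H}

We recall what we need from \cite[Section~2]{KP} and \cite[Section~4]{BDH}. For
$x,y\in\I_u$ one writes $x\le_uy$ if $x$ lies in every subcontinuum of $\I_u$ that
contains $\bar0_u$ and $y$; equivalently, if $y$ lies in every subcontinuum that
contains $x$ and $\bar1_u$. This is a quasiorder. Its only least element is
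$\bar0_u$ and its only greatest element is $\bar1_u$.

Laying the intervals of $\M$ end to end induces a quotient mapping
$Q:\Mstar\to\Hstar$. Its only identifications are
$Q(\bar1_u)=Q(\bar0_{\sigma(u)})$ for $u\in\Nstar$. In particular $Q$ embeds each
$\I_u$, and we transfer $\le_u$ to $Q[\I_u]$. An autohomeomorphism of $\Hstar$ is
\emph{order-reversing} if, for some permutation $\rho$ of $\Nstar$, it maps each
$Q[\I_u]$ onto $Q[\I_{\rho(u)}]$ and reverses the quasiorder there.

\begin{lemma}\label{lem:conj}
If $\Hstar$ has an order-reversing autohomeomorphism, then $\sigma$ is conjugate to
$\sigma^{-1}$.
\end{lemma}

\begin{proof}
Let $K$ be such an autohomeomorphism, with permutation $\rho$. The formula
$e(u)=Q(\bar0_u)$ defines an embedding of $\Nstar$, and $Q(\bar1_u)=e(\sigma(u))$.
Since $K$ interchanges least and greatest elements, we have
$K\circ e=e\circ\sigma\circ\rho$ and $K\circ e\circ\sigma=e\circ\rho$. So $\rho$ is an
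autohomeomorphism and $\sigma\circ\rho\circ\sigma=\rho$.
\end{proof}

A conjugacy turns the branches of a tree into a rather unusual family of
functions.

\begin{proposition}\label{prop:predict}
Suppose that $\sigma$ is conjugate to $\sigma^{-1}$. Then there are pairwise
disjoint finite sets $J_n\subseteq\N$ and an uncountable family
$Y\subseteq\prod_nJ_n$ of eventually different functions with the following
property. For every $D\subseteq\N$ there is a $D^-\subseteq\N$ such that every
$y\in Y$ satisfies
\[
y(n+1)\in D\iff y(n)\in D^-\qquad\text{for almost all $n$.}
\]
\end{proposition}

\begin{proof}
Let $\varphi$ be an automorphism of $\pow(\N)/\fin$ with
$\varphi(A+1)=^*\varphi(A)-1$ for all $A$. For an infinite set $X$ and
$Z\subseteq X$, let $s_X(Z)$ and $p_X(Z)$ be the sets of immediate successors and of
immediate predecessors in $X$ of the members of $Z$. The equation
\[
U=^*\bigl(Z\cup(U\setminus X)\bigr)+1
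\]
has a unique solution modulo finite sets, and it satisfies $U\cap X=^*s_X(Z)$. With
$-1$ in place of $+1$ we obtain $p_X(Z)$. Therefore
\begin{equation}\label{eq:succ}
\varphi(s_X(Z))=^*p_{\varphi(X)}(\varphi(Z)).
\end{equation}

Take $A=\{a_0<a_1<\cdots\}$ with exactly $2^n$ points strictly between $a_n$ and
$a_{n+1}$, and label these points with the binary sequences of length $n$. For
$t\in2^\N$ let $X_t$ be the set of points labelled with initial segments of $t$.
These sets are pairwise almost disjoint. Each is disjoint from $A$, and
$s_{A\cup X_t}$ interchanges $A$ and $X_t$ modulo finite sets. By \eqref{eq:succ}
the sets $\varphi(X_t)$ and $\varphi(A)$ eventually alternate.

Let $J_0,J_1,\ldots$ be the nonempty gaps between consecutive points of
$\varphi(A)$. Then $\varphi(X_t)$ is almost equal to the range of some
$y_t\in\prod_nJ_n$, and the functions $y_t$ are eventually different. Let $Y$ be the
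set of these functions.

Given $D$, put $C=\varphi^{-1}(D)$. Let $C^+$ be the set of points whose label is an
immediate successor of the label of a point of $C$. Then
$s_{X_t}(C\cap X_t)=C^+\cap X_t$ for all $t$. By \eqref{eq:succ} the set
$D^-=\varphi(C^+)$ is as required.
\end{proof}

The next argument follows the usual pattern for producing a Luzin gap from Martin's
Axiom.

\begin{proof}[Proof of Theorem~\ref{thm:MA}]
By Lemma~\ref{lem:conj} it suffices to refute the conclusion of
Proposition~\ref{prop:predict}. For distinct $y,y'\in Y$ let $\Delta(y,y')$ be the
first place at which they differ. Say that a function $c$ \emph{separates} $y$ and
$y'$ if it is defined, with different values, at $y(n)$ and $y'(n)$ for
$n=\Delta(y,y')$.

Consider the triples $(m,c,F)$, where $c:\bigcup_{n<m}J_n\to3$ and $F\subseteq Y$ is
finite, such that any two members of $F$ are separated by $c$ and differ at every
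$n\ge m$. Order these triples by extension in each coordinate.

This poset is ccc, because $(m,c,F)$ and $(m,c,F')$ are compatible whenever $F$ and
$F'$ have the same set of restrictions to $m$. To see this, consider the distinct
$y\in F$ and $y'\in F'$ that agree below $m$. For each such pair join $y(n)$ to
$y'(n)$ by an edge, where $n=\Delta(y,y')$. A point of $\bigcup_{n\ge m}J_n$ is a
value of at most one member of $F$ and of at most one member of $F'$. So this graph
has degree at most $2$, and it has a proper $3$-colouring. Use that colouring to
extend $c$ up to a sufficiently large $m'$. The remaining pairs from $F\cup F'$ are
already separated by $c$.

By $\MA_{\aleph_1}$ some filter contains uncountably many of the conditions
$(0,\emptyset,\{y\})$. This yields a function $c:\bigcup_nJ_n\to3$ that separates
any two members of an uncountable set $Y'\subseteq Y$. Apply
Proposition~\ref{prop:predict} to the three sets $c^{-1}(i)$. There are an $N$ and an
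infinite $Y''\subseteq Y'$ such that the three equivalences hold for all $y\in Y''$
and all $n\ge N$. Choose distinct $y,y'\in Y''$ with $n=\Delta(y,y')>N$. Then
$y(n-1)=y'(n-1)$, and so $c(y(n))=c(y'(n))$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
Let $\calR$ be the class of all regular sets, and extend the empty map to
$\acl(\emptyset)$. This gives a task of type (a). Theorem~\ref{thm:tasks} provides a
ccc poset of cardinality at most $\cee$ that forces $\fA\cong\fA\rev$. Such a poset
preserves cardinals and the value of $\cee$.

In the extension, Proposition~\ref{prop:homeo} gives an autohomeomorphism $h$ of
$\Nstar$ with $h\circ\sigma=\sigma^{-1}\circ h$, and an order-preserving lift $H$ of
$h$. We finish as in \cite[Section~4]{BDH}. Let $L$ be the autohomeomorphism of
$\Mstar$ induced by $(n,x)\mapsto(n,1-x)$, and put $K=H\circ L$. Then $K$ maps $\I_u$
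onto $\I_{h(u)}$ and interchanges the end points, so it reverses the quasiorder.
With $v=\sigma^{-1}(h(u))$ we have
\[
K(\bar1_u)=\bar0_{\sigma(v)}\qquad\text{and}\qquad K(\bar0_{\sigma(u)})=\bar1_v.
\]
Thus $K$ permutes the fibres of $Q$, and it induces an order-reversing
autohomeomorphism of $\Hstar$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:tasks} handles all tasks at once, so the conclusions of
Theorems~\ref{thm:lift} and~\ref{thm:reverse} can be obtained in one extension.
Theorem~\ref{thm:lift} concerns the autohomeomorphisms that are given in advance. We
do not claim that every autohomeomorphism of $\Nstar$ in the extension lifts, and we
do not know whether the full lifting property is consistent with $\neg\CH$ in the
presence of nontrivial autohomeomorphisms.
\end{remark}

\end{document}
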